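\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\F{{\cal F}}
\def\Q{{\cal Q}}
\def\Br{{\rm Br}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\End{{\rm End}}
\def\Ind{{\rm Ind}}
\def\Res{{\rm Res}}

\begin{document}

\begin{center}{\large\bf Block cohomology as a retract of Hochschild cohomology}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract} We show that in odd characteristic the cohomology algebra of any block of a finite group is a retract of its Hochschild cohomology algebra. It follows that, in odd characteristic, block cohomology modulo its embedded components is a derived invariant.

\bigskip\noindent{\bf Keywords}: Block cohomology; Hochschild cohomology; nilpotent blocks; derived equivalences

\bigskip\bigskip\noindent{\bf 1. Introduction}

\bigskip Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. All groups are finite, and all modules over group algebras are finite dimensional.

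Consider a group $G$ and a block $b$ of $kG$, with block algebra $B=kGb$, defect group $P$ and fusion system $\F$. The {\it block cohomology} $H^*(B)$ is the algebra of $\F$-stable elements of $H^*(P,k)$. Linckelmann constructed an embedding of graded algebras
$$\iota: H^*(B)\rightarrow HH^*(B)$$
into the Hochschild cohomology of $B$ (see \cite{L1}). Answering questions of Pakianathan and Witherspoon \cite{PW}, he later proved that $\iota$ induces an isomorphism of varieties (see \cite{L3}). When $b$ is principal, $H^*(B)$ is $H^*(G,k)$, and the action of $HH^*(B)$ on the trivial module gives an algebra homomorphism left inverse to $\iota$. In that case $H^*(B)$ is the quotient of $HH^*(B)$ by a nilpotent ideal (see \cite{L3}).

In an arbitrary block no module is available to take the place of the trivial one. Transfer maps give linear left inverses of $\iota$, but transfer maps are not multiplicative in general. The problem is whether $\iota$ nevertheless has a left inverse which is an algebra homomorphism. To our knowledge this has remained open for non-principal blocks. We solve it for all blocks at odd primes, and for the $2$-blocks with quaternion-free defect groups.

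\bigskip\noindent{\bf Theorem.}\quad {\it Suppose that $p$ is odd, or that no section of $P$ is quaternion of order $8$. Then there is a homomorphism of graded algebras $\tau: HH^*(B)\rightarrow H^*(B)$ such that $\tau\circ\iota$ is the identity. The kernel of $\tau$ is nilpotent.}

\bigskip Hochschild cohomology is a derived invariant (see \cite{R}). Block cohomology is preserved by splendid equivalences and by basic Morita equivalences (see \cite{L1} and \cite{P2}), but it is not known whether it is preserved by all Morita equivalences. The result of \cite{L3} gives the invariance of its variety, which sees no nilpotent elements. With $\tau$ one can recover much more.

Let $\Lambda$ be a finitely generated graded-commutative $k$-algebra. Call a homogeneous element of a graded $\Lambda$-module {\it torsion} if its annihilator lies in no minimal prime of $\Lambda$. The torsion elements of $\Lambda$ span an ideal $\mathfrak t(\Lambda)$, which is zero exactly when $\Lambda$ has no embedded primes.

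\bigskip\noindent{\bf Corollary.}\quad {\it Suppose that $p$ is odd and that $B$ is derived equivalent to a block algebra $B'$ over $k$. Then there is a homomorphism of graded algebras $H^*(B)\rightarrow H^*(B')$ which induces an isomorphism
$$H^*(B)/\mathfrak t(H^*(B))\cong H^*(B')/\mathfrak t(H^*(B')).$$
In particular, $H^*(B)\cong H^*(B')$ if neither algebra has embedded primes.}

\bigskip There are no embedded primes if $H^*(B)$ is Cohen--Macaulay, or if $H^*(P,k)$ is detected on elementary abelian subgroups, as it is for the Sylow subgroups of symmetric groups (see \cite{Q}). Two questions are not settled here: the {\bf Theorem} for $2$-blocks whose defect groups have quaternion sections, and the invariance of the whole of $H^*(B)$ when embedded primes are present (see 6.5 below).

The main step is to extend the normalized traces on the simple quotients of the nilpotent local blocks to a single operator on a source algebra (see Proposition 5.3). This rests on the structure of $p$-extensions of nilpotent blocks. Sections 2, 3 and 5 are valid for all $p$ and $P$.

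\bigskip\bigskip\noindent{\bf 2. Preliminaries}

\bigskip This section fixes the notation and records a few facts on permutation modules and cohomology. Our reference for $G$-algebras and pointed groups is \cite{T}.

\medskip\noindent{\bf 2.1.}\quad Let $R$ be a $p$-group, $X$ a $kR$-module and $T\leq R$. We write $\Tr_T^R$ for the relative trace and $\Br_T: X^T\rightarrow X(T)$ for the Brauer quotient. A $kT$-endomorphism $\alpha$ of $X$ induces an endomorphism $\alpha(T)$ of $X(T)$. Direct summands of permutation $kR$-modules are permutation modules. If $X$ has an $R$-stable basis, the $T$-fixed basis elements give a basis of $X(T)$. For such $X$ there are therefore canonical identifications
$$(X\otimes X)(T)=X(T)\otimes X(T),\qquad \End_k(X)(T)=\End_k(X(T)),$$
the second of which takes $\Br_T(\alpha)$ to $\alpha(T)$. Moreover $X(T)(R)=X(R)$ when $T$ is normal in $R$ (see \cite[\S 27]{T}).

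\bigskip\noindent{\bf Lemma 2.2.}\quad {\it Let $Y$ be a $kR$-module with an $R$-stable basis, and let $y\in Y^R$. Then $y$ is a sum of terms $\Tr_U^R(y_U)$, where $y_U\in Y^U$ and $U$ is the stabilizer of a basis element and satisfies $\Br_U(y)\neq 0$.}

\medskip\noindent{\it Proof.}\quad The element $y$ is a combination of orbit sums of basis elements. If a basis element with stabilizer $U$ occurs in $y$, it also occurs in $\Br_U(y)$.

\medskip\noindent{\bf 2.3.}\quad We write $w_U$ for the restriction of a cohomology class $w$ to a subgroup $U$, $\tr_U^R$ for the transfer, and $\alpha_*$ for the map induced by a homomorphism $\alpha$ of coefficient modules. For a $kU$-endomorphism $\alpha$ of $X$ and $w\in H^*(R,X)$, one has
$$(\Tr_U^R(\alpha))_*(w)=\tr_U^R(\alpha_*(w_U)).\leqno 2.3.1$$

Let $G$ act on $kG$ by conjugation, and diagonally on $kG\otimes kG$. We identify the algebra $HH^*(B)$ with $H^*(G,B)$ under the cup product (see \cite{SW}). An element $\gamma=\sum_s a_s\otimes a'_s$ of $kG\otimes kG$ defines a linear map
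$$\hat\gamma: kG\rightarrow kG,\qquad x\mapsto \sum_s a_sxa'_s.$$
If $\gamma$ is fixed by a subgroup $R$, then $\hat\gamma$ is a $kR$-homomorphism.

\bigskip\noindent{\bf Lemma 2.4.}\quad {\it Let $z\in H^*(G,kG)$, let $R$ be a $p$-subgroup of $G$, and let $\gamma\in (kG\otimes kG)^R$. Then $\hat\gamma_*(z_R)=z_R\,\hat\gamma(1)$. In particular, $z_R$ commutes with every element of $(kG)^R$.}

\medskip\noindent{\it Proof.}\quad By linearity we may take $\gamma=\Tr_U^R(g\otimes h)$, with $U\leq R$ and $g,h\in C_G(U)$. As $z_U$ is restricted from $G$, it is fixed under conjugation by $g$. Since $g$ centralizes $U$, this says that $gz_Ug^{-1}=z_U$. By 2.3.1 and Frobenius reciprocity,
$$\hat\gamma_*(z_R)=\tr_U^R(gz_Uh)=\tr_U^R(z_U\,gh)=z_R\,\Tr_U^R(gh)=z_R\,\hat\gamma(1).$$
For the last assertion take $\gamma=a\otimes 1$ with $a\in (kG)^R$.

\medskip\noindent{\bf 2.5.}\quad Choose a source idempotent $i\in B^P$ and put $A=iBi$. Under conjugation $A$ is a permutation $kP$-module. For each $T\leq P$ the idempotent $\Br_T(i)$ is nonzero and belongs to a single block $e_T$ of $kC_G(T)$, and
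$$A(T)=\Br_T(i)\,kC_G(T)e_T\,\Br_T(i).$$
We take $\F$ to be the fusion system defined by the Brauer pairs $(T,e_T)$. For $z\in HH^*(B)$, put
$$\rho(z)=i\,z_P\,i\in H^*(P,A).$$
By the construction of $\iota$ in \cite[Theorem 5.6]{L1}, a stable element $x$ and its image $\iota(x)$ induce the same class in ${\rm Ext}^*_{k(G\times P)}(Bi,Bi)\cong H^*(P,A)$. In our notation this reads
$$\rho(\iota(x))=x\,i\qquad (x\in H^*(B)).\leqno 2.5.1$$

\bigskip\noindent{\bf Lemma 2.6.}\quad {\it The map $\rho$ is an injective homomorphism of graded algebras.}

\medskip\noindent{\it Proof.}\quad It is multiplicative because $i$ commutes with $z_P$, by Lemma 2.4. Since $i$ is a source idempotent, $b=\Tr_P^G(\sum_s a_sia'_s)$ for some $a_s,a'_s\in B^P$ (see \cite[\S 18]{T}). Frobenius reciprocity and Lemma 2.4 give $z=\sum_s\tr_P^G(a_s\rho(z)a'_s)$, so $\rho$ is injective.

\medskip\noindent{\bf 2.7.}\quad For a $B$-module $M$, let $\chi_M: kG\rightarrow k$ be its trace function and put
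$$\sigma_M=\sum_{g\in G}\chi_M(g^{-1})g\in Z(B).$$
Let $\lambda: kG\rightarrow k$ take the coefficient of $1$. Then $\lambda(x\sigma_M)=\chi_M(x)$ for all $x\in kG$. The trace functions span the dual of $B/([B,B]+J(B))$, so the elements $\sigma_M$ span the Reynolds ideal $Z(B)\cap {\rm soc}(B)$. For $T\leq P$, the element $\Br_T(\sigma_M)$ is obtained in the same way from the restriction of $M$ to $C_G(T)$. Since trace functions vanish on the radical,
$$J(kC_G(T))\,\Br_T(\sigma_M)=0.\leqno 2.7.1$$

Put $M_0=Bi\otimes_{kP}k$. The dimension $d=\dim(iM_0)=\dim(A)/|P|$ is prime to $p$ (see \cite[Corollary 44.8]{T}). We define a $kP$-homomorphism
$$\varepsilon: A\rightarrow k,\qquad \varepsilon(x)=d^{-1}\chi_{M_0}(x).$$
It satisfies $\varepsilon(i)=1$.

\bigskip\bigskip\noindent{\bf 3. Quasicentric subgroups and Dade algebras}

\bigskip The aim of this section is Proposition 3.4, which relates the simple quotients of the algebras $A(T)$ for those $T$ whose local block is nilpotent. In substance it goes back to Puig \cite{P1} and to K\"ulshammer and Puig \cite{KP}. We derive the form that we need from the structure theorem for nilpotent blocks.

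\medskip\noindent{\bf 3.1.}\quad A subgroup $T$ of $P$ is {\it quasicentric} if the block $e_T$ of $kC_G(T)$ is nilpotent. Let $\Q$ be the set of these subgroups. It is clearly closed under isomorphisms in $\F$.

\bigskip\noindent{\bf Lemma 3.2.}\quad {\it Let $T\in\Q$ and $H=C_G(T)N_P(T)$. Then $e_T$ is a nilpotent block of $kH$, and every subgroup of $P$ containing $T$ lies in $\Q$.}

\medskip\noindent{\it Proof.}\quad The idempotent $e_T$ is $H$-stable and $H/C_G(T)$ is a $p$-group, so $e_T$ is a block of $kH$. A block covering a nilpotent block of a normal subgroup of $p$-power index is nilpotent (see \cite{C}). This proves the first assertion.

Let $T\leq R\leq N_P(T)$. Then $C_H(R)=C_G(R)$, and $(R,e_R)$ is a Brauer pair of the block $e_T$ of $kH$. The blocks occurring in the Brauer pairs of a nilpotent block are nilpotent (see \cite[Theorem 1.2]{BP}), so $R\in\Q$. Since $T$ is subnormal in any subgroup of $P$ containing it, the second assertion follows.

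\medskip\noindent{\bf 3.3.}\quad Let $T\in\Q$. A nilpotent block has only one simple module, and hence so has $A(T)$. Denote its dimension by $m_T$ and put
$$S_T=A(T)/J(A(T)).$$
This is a full matrix algebra of degree $m_T$. The group $N_P(T)$ acts on it, with $T$ acting trivially.

\bigskip\noindent{\bf Proposition 3.4.}\quad {\it Let $T\in\Q$ and $N=N_P(T)$. Then $S_T$ is a permutation $kN$-module. For $T\leq R\leq N$, the natural map $A(R)=A(T)(R)\rightarrow S_T(R)$ induces an isomorphism $S_R\cong S_T(R)$.}

\medskip\noindent{\it Proof.}\quad Put $H=C_G(T)N$ and $f=\Br_T(i)$, and let $W$ be the simple $kHe_T$-module. The normal $p$-subgroup $T$ acts trivially on $W$. The simple $kC_G(T)e_T$-module is $H$-stable and $H/C_G(T)$ is a $p$-group, so this module extends to $H$ and is the restriction of $W$. Thus $S_T=\End_k(fW)$ as $N$-algebras.

Let $T\leq R\leq N$. We have $C_H(R)=C_G(R)$ and $\Br_R(f)=\Br_R(i)$. By Lemma 3.2, $A(R)$ has a unique simple module, of dimension $m_R$. Hence a primitive decomposition of $f$ in $(kH)^R$ has exactly $m_R$ members with nonzero Brauer image, and they lie in a single local point $\delta_R$ of $R$ on $kH$. Put $V_R=f_RW$ for some $f_R\in\delta_R$.

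We first show that $V_R$ is an indecomposable endopermutation $kR$-module with vertex $R$. The pointed group $R_{\delta_R}$ is contained in a defect pointed group of $kHe_T$. So we may assume that $f_R\in l(kH)l$, where $l$ is a source idempotent for a defect group $D\geq R$. By Puig's theorem \cite{P1}, there is an isomorphism of interior $D$-algebras
$$l(kH)l\cong \End_k(V)\otimes kD,$$
where $V\cong lW$ is an endopermutation $kD$-module with vertex $D$. The augmentation of $kD$ gives a split surjection of $D$-algebras $\End_k(V)\otimes kD\rightarrow\End_k(V)$. On $R$-fixed points, and on Brauer quotients at $R$, it is surjective with nilpotent kernel. The image of $f_R$ is therefore a primitive idempotent of $\End_k(V)^R$ with nonzero Brauer image. So $V_R$ is an indecomposable summand of $\Res^D_R(V)$ with vertex $R$, as required.

By Puig's form of Green's indecomposability theorem (see \cite[Theorem 23.1]{T}), each member of a primitive decomposition of $f$ in $(kH)^R$ can be written as $\Tr_U^R(f')$. Here $f'$ lies in a local point of a subgroup $U\leq R$, and the conjugates of $f'$ in this sum are orthogonal. The corresponding summand of $fW$ is $\Ind_U^R(f'W)$. It is nonzero and $T$ acts trivially on it, so $T\leq U$ and $f'\in\delta_U$. Consequently
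$$\Res^N_R(fW)\cong V_R^{\,\oplus m_R}\oplus Y_R,\leqno 3.4.1$$
where $Y_R$ is a direct sum of modules $\Ind_U^R(V_U)$ with $T\leq U<R$.

In particular $V_N$ is a summand of $fW$. As $V_N$ is an endopermutation module with vertex $N$, its restriction to $R$ has a summand with vertex $R$ (see \cite[\S 28]{T}). By 3.4.1 this summand is $V_R$. Hence $\Ind_R^N(V_R)$ is a summand of $V_N\otimes k[N/R]$. Now 3.4.1 for $R=N$ shows that $fW$ is a summand of $V_N\otimes X$ for a permutation module $X$. It follows that $S_T=\End_k(fW)$ is a permutation $kN$-module.

Since $fW$ is an endopermutation module, $S_T(R)$ is a full matrix algebra whose degree is the number of indecomposable summands of $\Res^N_R(fW)$ with vertex $R$ (see \cite[\S 28]{T}). By 3.4.1 this degree is $m_R$. The unital homomorphism $A(R)\rightarrow S_T(R)$ thus defines an $A(R)$-module of dimension $m_R$, which has to be the simple one. So the homomorphism is surjective, with kernel $J(A(R))$.

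\bigskip\bigskip\noindent{\bf 4. Reduction}

\bigskip Here we show that, under the hypothesis of the {\bf Theorem}, an equation between stable elements may be checked modulo transfers from subgroups outside $\Q$. Elements of order $p$ play the same part as in the work of Benson, Grodal and Henke \cite{BGH}, and this is where the prime $2$ is different.

\medskip\noindent{\bf 4.1.}\quad For $R\leq P$ and a $kR$-module $X$, put
$$K(R,X)=\sum_{U\leq R,\ U\notin\Q}\tr_U^R(H^*(U,X)).$$
These subspaces are preserved by transfers and by homomorphisms of coefficient modules. They are preserved by restrictions, by the Mackey formula and Lemma 3.2. An isomorphism $R\rightarrow R'$ in $\F$ identifies $K(R,k)$ with $K(R',k)$. By Frobenius reciprocity, $K(R,k)$ and $K(R,A)$ are two-sided ideals of $H^*(R,k)$ and $H^*(R,A)$.

\medskip\noindent{\bf 4.2.}\quad By \cite[Proposition 5.5]{BLO}, $\F$ has a characteristic biset. After composing it with its opposite, we may assume that it is $\F$-stable on both sides. It induces a map
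$$t: H^*(P,k)\rightarrow H^*(B),\qquad t(x)=\sum_s\tr_{R_s}^P(\varphi_s^*(x)),$$
where the $\varphi_s: R_s\rightarrow P$ are morphisms in $\F$ and $\sum_s|P:R_s|\equiv 1\pmod p$. In particular $t$ is the identity on $H^*(B)$. Stability on one side is what makes $t(x)$ a stable element. Stability on the other side gives
$$t\circ\tr_R^P\circ\varphi^*=t\circ\tr_{R'}^P\leqno 4.2.1$$
for every isomorphism $\varphi: R\rightarrow R'$ in $\F$.

\bigskip\noindent{\bf Lemma 4.3.}\quad {\it Under the hypothesis of the {\bf Theorem}, let $R$ be a fully $\F$-centralized subgroup of $P$ which contains every element of order $p$ of $C_P(R)$. Then $R\in\Q$.}

\medskip\noindent{\it Proof.}\quad The group $C_P(R)$ is a defect group of $e_R$. For $U\leq C_P(R)$, the subgroup $\Omega_1(U)$ lies in $Z(R)$, so it is central in $C_G(R)$. A $p'$-automorphism of $U$ which is trivial on $\Omega_1(U)$ is trivial. This is \cite[Theorem 5.3.10]{G} for odd $p$, and \cite[Lemma 2.15]{D} for quaternion-free $2$-groups. So the normalizer of $U$ in $C_G(R)$ induces a $p$-group of automorphisms of $U$. Hence $e_R$ is nilpotent.

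\bigskip\noindent{\bf Lemma 4.4.}\quad {\it Under the hypothesis of the {\bf Theorem}, $t$ vanishes on $K(P,k)$. In particular $H^*(B)\cap K(P,k)=0$.}

\medskip\noindent{\it Proof.}\quad Let $R\notin\Q$. To prove that $t\circ\tr_R^P=0$, we may assume by 4.2.1 that $R$ is fully centralized. Lemma 4.3 provides an element $c$ of order $p$ in $C_P(R)$ outside $R$. Put $R_1=R\times\langle c\rangle$. Every class in $H^*(R,k)$ is of the form $x_R$ with $x\in H^*(R_1,k)$, and $\tr_R^{R_1}(x_R)=px=0$. Thus $\tr_R^P=0$ on $H^*(R,k)$. The second assertion follows because $t$ is the identity on $H^*(B)$.

\bigskip\noindent{\bf Lemma 4.5.}\quad {\it Let $x\in H^*(P,k)$. If $\varphi^*(x)\equiv x_R$ modulo $K(R,k)$ for every morphism $\varphi: R\rightarrow P$ in $\F$, then $t(x)\equiv x$ modulo $K(P,k)$.}

\medskip\noindent{\it Proof.}\quad Modulo $K(P,k)$ we have $t(x)\equiv\sum_s\tr_{R_s}^P(x_{R_s})=\sum_s|P:R_s|\,x=x$.

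\bigskip\bigskip\noindent{\bf 5. Extensions of local traces}

\bigskip In a matrix algebra of degree prime to $p$, the projection onto the scalars can be written by means of left and right multiplications. We now find one $P$-invariant operator of this kind on $A$ which induces that projection on every $S_T$. Together with Lemma 2.4, it shows that Hochschild classes act on the Reynolds ideal as scalars modulo $K(P,A)$ (see Proposition 5.4).

\medskip\noindent{\bf 5.1.}\quad Let $T\in\Q$ and $\gamma\in(A\otimes A)^T$. The map $\hat\gamma$ preserves $A$, and it acts on $A(T)$ by left and right multiplications, through $\Br_T(\gamma)\in A(T)\otimes A(T)$. So it preserves $J(A(T))$ and induces a linear endomorphism $\gamma_T$ of $S_T$. Since $S_T$ is a matrix algebra, every linear endomorphism of $S_T$ is of the form $\gamma_T$ for some $\gamma\in A^T\otimes A^T$.

\bigskip\noindent{\bf Lemma 5.2.}\quad {\it Let $T\in\Q$. Then $m_T$ is prime to $p$. If $x\in A^T$ has image $\bar x$ in $S_T$, then $\varepsilon(x)=m_T^{-1}\,{\rm trace}(\bar x)$.}

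\medskip\noindent{\it Proof.}\quad The function $\varepsilon$ vanishes on commutators, on nilpotent elements, and on relative traces from proper subgroups of $T$. Since $J(A^T)$ maps onto $J(A(T))$, the restriction of $\varepsilon$ to $A^T$ factors through a multiple of the matrix trace on $S_T$. Both assertions now follow from $\varepsilon(i)=1$.

\bigskip For $T\in\Q$, define $\pi_T\in\End_k(S_T)$ by $\pi_T(y)=m_T^{-1}\,{\rm trace}(y)\,1$. The descending induction in the next proof is modelled on the construction of characteristic bisets in \cite{BLO}.

\bigskip\noindent{\bf Proposition 5.3.}\quad {\it There is $\gamma\in(A\otimes A)^P$ such that $\gamma_T=\pi_T$ for all $T\in\Q$.}

\medskip\noindent{\it Proof.}\quad For a $P$-fixed $\gamma$, the equation at $T$ implies the equation at each $P$-conjugate of $T$. Let $T_1,T_2,\ldots$ represent the $P$-conjugacy classes in $\Q$, listed so that their orders do not increase. Starting from $\gamma=0$, suppose that $\gamma\in(A\otimes A)^P$ satisfies the equations at $T_1,\ldots,T_{r-1}$. Put $T=T_r$ and $N=N_P(T)$, and consider the $kN$-endomorphism
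$$\alpha=\pi_T-\gamma_T$$
of $S_T$.

Let $T<R\leq N$, and identify $S_T(R)$ with $S_R$ by Proposition 3.4. Any element of $S_R$ is the image of some $x\in A^R$. The map $\gamma_T(R)$ sends it to the image of $\hat\gamma(x)$, and by Lemma 5.2 the map $\pi_T(R)$ sends it to $\varepsilon(x)1$. Hence $\gamma_T(R)=\gamma_R$ and $\pi_T(R)=\pi_R$. Since $R\in\Q$ and $|R|>|T|$, we get $\alpha(R)=0$.

By Proposition 3.4, $\End_k(S_T)$ is a permutation $kN$-module on which $T$ acts trivially. Therefore 2.1 and Lemma 2.2 show that $\alpha=\Tr_T^N(\alpha_0)$ for some $\alpha_0\in\End_k(S_T)$. Choose $\beta\in A^T\otimes A^T$ with $\beta_T=\alpha_0$, and put
$$\gamma'=\gamma+\Tr_T^P(\beta).$$
By the Mackey formula, $\Tr_T^P(\beta)$ induces $\Tr_T^N(\alpha_0)$ on $S_T$, so $\gamma'_T=\pi_T$. For $s<r$, no $P$-conjugate of $T_s$ is contained in $T$, so $\Br_{T_s}(\Tr_T^P(\beta))=0$. Thus $\gamma'$ satisfies the equations at $T_1,\ldots,T_r$, and the induction continues.

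\bigskip For $z\in HH^*(B)$, put
$$\zeta(z)=\varepsilon_*(\rho(z))\in H^*(P,k).$$

\bigskip\noindent{\bf Proposition 5.4.}\quad {\it For every $z\in HH^*(B)$ and every $B$-module $M$,}
$$\rho(z)\,\sigma_M\equiv\zeta(z)\,i\sigma_M\pmod{K(P,A)}.\leqno 5.4.1$$

\medskip\noindent{\it Proof.}\quad Take $\gamma$ as in Proposition 5.3, and define a $kP$-endomorphism $\alpha$ of $A$ by
$$\alpha(x)=(\hat\gamma(x)-\varepsilon(x)i)\,\sigma_M.$$
Let $T\in\Q$ and $x\in A^T$. By Lemma 5.2 and the choice of $\gamma$, the Brauer image of $\hat\gamma(x)-\varepsilon(x)i$ lies in $J(A(T))$, which is contained in $J(kC_G(T))$. By 2.7.1, $\Br_T(\alpha(x))=0$. So $\alpha(T)=0$ for all $T\in\Q$.

By 2.1 and Lemma 2.2, $\alpha$ is a sum of relative traces from subgroups outside $\Q$. By 2.3.1, the image of $\alpha_*$ is contained in $K(P,A)$. Applying $\alpha_*$ to $\rho(z)$ and to $i$, we obtain
$$\hat\gamma_*(\rho(z))\,\sigma_M\equiv\zeta(z)\,i\sigma_M\qquad\mbox{and}\qquad\hat\gamma(i)\,\sigma_M\equiv i\sigma_M\leqno 5.4.2$$
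modulo $K(P,A)$. Since $\gamma\in A\otimes A$, we have $\hat\gamma(x)=\hat\gamma(ixi)$ for all $x\in kG$. Lemma 2.4 therefore gives
$$\hat\gamma_*(\rho(z))=\hat\gamma_*(z_P)=z_P\,\hat\gamma(1)=\rho(z)\,\hat\gamma(i).\leqno 5.4.3$$
As $K(P,A)$ is an ideal, 5.4.1 follows from 5.4.2 and 5.4.3.

\bigskip\noindent{\bf Lemma 5.5.}\quad {\it For $z,z'\in HH^*(B)$, we have $\zeta(zz')\equiv\zeta(z)\zeta(z')$ modulo $K(P,k)$.}

\medskip\noindent{\it Proof.}\quad Write $\sigma=\sigma_{M_0}$. Two applications of 5.4.1 give
$$\rho(zz')\,\sigma=\rho(z)\,(\rho(z')\sigma)\equiv(\rho(z)\sigma)\,\zeta(z')\equiv\zeta(z)\zeta(z')\,i\sigma$$
modulo $K(P,A)$. Now apply $d^{-1}\lambda_*$, using $d^{-1}\lambda(x\sigma)=\varepsilon(x)$ for $x\in A$.

\bigskip\noindent{\bf Lemma 5.6.}\quad {\it Let $z\in HH^*(B)$ and let $\varphi: R\rightarrow P$ be a morphism in $\F$. Then $\varphi^*(\zeta(z))\equiv\zeta(z)_R$ modulo $K(R,k)$.}

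\medskip\noindent{\it Proof.}\quad If $R\notin\Q$, then $K(R,k)=H^*(R,k)$ and there is nothing to prove. Let $R\in\Q$. Put $R'=\varphi(R)$, and choose $g\in G$ inducing $\varphi$ such that ${}^g(R,e_R)=(R',e_{R'})$. Write $\chi=\chi_{M_0}$. For $U\leq P$ and $a\in(kG)^U$, put
$$c_U(a)=\chi_*(z_U\,a)\in H^*(U,k).$$
By Lemma 2.4, $c_U(aa')=c_U(a'a)$ for all $a,a'\in(kG)^U$. Since $z$ is a class of $G$ and $\chi$ is $G$-invariant, we also have $\varphi^*(c_{R'}({}^ga))=c_R(a)$.

Choose primitive idempotents $j\in A^R$ and $j'\in A^{R'}$ with nonzero Brauer images. The idempotents $\Br_{R'}({}^gj)$ and $\Br_{R'}(j')$ are primitive in $kC_G(R')e_{R'}$, and this algebra has a single simple module. So ${}^gj$ and $j'$ are conjugate by a unit of $(kG)^{R'}$. It follows that
$$\chi(j)=\chi(j')\qquad\mbox{and}\qquad\varphi^*(c_{R'}(j'))=c_R(j).\leqno 5.6.1$$

Restrict 5.4.1 for $M=M_0$ to $R$, multiply by $j$, and apply $\lambda_*$. This gives $c_R(j)\equiv\chi(j)\zeta(z)_R$ modulo $K(R,k)$. In the same way, $c_{R'}(j')\equiv\chi(j')\zeta(z)_{R'}$ modulo $K(R',k)$. By Lemma 5.2, $\chi(j)=d/m_R\neq 0$. The assertion now follows from 5.6.1.

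\bigskip\bigskip\noindent{\bf 6. Proof of the Theorem}

\bigskip In 6.1--6.4 the hypothesis of the {\bf Theorem} is in force. We construct $\tau$, and then describe $H^*(B)/\mathfrak t(H^*(B))$ in terms of the algebra $B$ alone.

\bigskip\noindent{\bf 6.1.}\quad Proof of the {\bf Theorem}

\medskip Define a graded linear map
$$\tau=t\circ\zeta: HH^*(B)\rightarrow H^*(B).$$
By Lemmas 4.5 and 5.6,
$$\tau(z)\equiv\zeta(z)\pmod{K(P,k)}\leqno 6.1.1$$
for all $z$. By Lemma 5.5, the stable element $\tau(zz')-\tau(z)\tau(z')$ lies in $K(P,k)$. It is therefore zero, by Lemma 4.4. For $x\in H^*(B)$, the equality 2.5.1 gives $\zeta(\iota(x))=x$, and so $\tau(\iota(x))=x$. Thus $\tau$ is a unital algebra homomorphism left inverse to $\iota$.

By \cite{L3}, $\iota$ induces a bijection between the sets of maximal ideals. Hence so does its left inverse $\tau$, and the kernel of $\tau$ lies in every maximal ideal of $HH^*(B)$. This algebra is finitely generated and graded-commutative, so the kernel is nilpotent. This proves the {\bf Theorem}.

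\bigskip We regard $HH^*(B)$ as an $H^*(B)$-module through $\iota$. By 2.5.1 the map $\rho$ is $H^*(B)$-linear.

\bigskip\noindent{\bf Lemma 6.2.}\quad {\it Every homogeneous element of $K(P,A)$ is torsion over $H^*(B)$.}

\medskip\noindent{\it Proof.}\quad Let $U\notin\Q$, and let $I_U$ be the kernel of the restriction $H^*(B)\rightarrow H^*(U,k)$. By Frobenius reciprocity, $I_U$ annihilates $\tr_U^P(H^*(U,A))$. So it suffices to show that $I_U$ lies in no minimal prime $\mathfrak p$ of $H^*(B)$.

We use the Quillen stratification of the variety of $H^*(B)$ (see \cite{L2}). This variety is the disjoint union of strata indexed by the $\F$-isomorphism classes of elementary abelian subgroups of $P$, and the subvariety defined by $I_U$ is the union of the strata of the elementary abelian subgroups of $U$. The component defined by $\mathfrak p$ is the closure of the stratum of a subgroup $E$, no $\F$-conjugate of which is properly contained in an elementary abelian subgroup of $P$.

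We may take $E$ fully centralized. Then $E$ contains every element of order $p$ of $C_P(E)$, and $E\in\Q$ by Lemma 4.3. If $I_U\subset\mathfrak p$, then $U$ contains an $\F$-conjugate of $E$. By Lemma 3.2 this gives $U\in\Q$, a contradiction.

\bigskip Let $I(B)$ be the ideal of $HH^*(B)$ spanned by the homogeneous elements $z$ such that $z\sigma$ is torsion over $HH^*(B)$ for all $\sigma\in Z(B)\cap{\rm soc}(B)$.

\bigskip\noindent{\bf Proposition 6.3.}\quad {\it We have $I(B)=\tau^{-1}(\mathfrak t(H^*(B)))$. Hence $\tau$ and $\iota$ induce mutually inverse isomorphisms between $HH^*(B)/I(B)$ and $H^*(B)/\mathfrak t(H^*(B))$.}

\medskip\noindent{\it Proof.}\quad Since the kernel of $\tau$ is nilpotent, the minimal primes of $HH^*(B)$ are the inverse images under $\tau$ of those of $H^*(B)$. For the same reason, a homogeneous $r\in HH^*(B)$ satisfies $r^{p^n}=\iota(\tau(r))^{p^n}$ for large $n$. So a homogeneous element of $HH^*(B)$ is torsion over $HH^*(B)$ if and only if it is torsion over $H^*(B)$.

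Let $z$ be homogeneous and let $M$ be a $B$-module. By 5.4.1 and 6.1.1,
$$\rho(z\sigma_M)\equiv\tau(z)\,i\sigma_M\pmod{K(P,A)}.$$
By Lemmas 2.6 and 6.2, $z\sigma_M$ is torsion if and only if $\tau(z)\,i\sigma_M$ is torsion. If $\tau(z)$ is torsion, this holds for every $M$, and $z\in I(B)$ by 2.7. Conversely, if $z\in I(B)$, then $\tau(z)\,i\sigma_{M_0}$ is torsion, and so is its image $d\,\tau(z)$ under $\lambda_*$. Since $d$ is prime to $p$, $\tau(z)$ is torsion.

\bigskip\noindent{\bf 6.4.}\quad Proof of the {\bf Corollary}

\medskip By \cite{R}, there is a two-sided tilting complex for $B$ and $B'$, and it induces an isomorphism of graded algebras $\Theta: HH^*(B)\rightarrow HH^*(B')$. By \cite{Z}, the induced isomorphism of centres preserves the generalized Reynolds ideals. It therefore preserves their intersection, the Reynolds ideal. Hence $\Theta(I(B))=I(B')$.

Let $\tau'$ be the homomorphism constructed in 6.1 for $B'$. By Proposition 6.3, applied to both blocks, the algebra homomorphism
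$$\tau'\circ\Theta\circ\iota: H^*(B)\rightarrow H^*(B')$$
induces an isomorphism of the quotients by the torsion ideals.

\medskip\noindent{\bf 6.5.}\quad We end by locating the two limits of the argument. First, Lemma 4.4 can fail for $p=2$. For the principal $2$-block of ${\rm SL}_2(3)$, the centre of $P=Q_8$ is not quasicentric, and the transfer from it maps onto the stable line $H^3(Q_8,k)$. For an arbitrary $2$-block, the proof in 6.1 shows only that $\tau$ is multiplicative modulo $H^*(B)\cap K(P,k)$.

Second, the proof of Proposition 6.3 shows that the kernel of $\tau$ annihilates the Reynolds ideal up to torsion. If it always annihilated this ideal exactly, the proof in 6.4 would give $H^*(B)\cong H^*(B')$ for all derived equivalent blocks in odd characteristic. We do not know whether it does.

\end{document}
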